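\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\but{\setminus}
\def\x{\times}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\imp{$\Rightarrow$}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Products of trees and of dendrites]
{Fins in products of trees and local homology in products of dendrites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Melikhov and Zaj\c ac on
embeddings in products of one-dimensional spaces.
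The first says that a collapsible $n$-polyhedron PL embeds in a product of $n$
trees which collapses onto it; hence an $n$-polyhedron PL embeds in a product of
$n$ trees exactly when it collapses to a lower dimension.
We prove it by an explicit formula and an induction on the number of factors.

The second provides a $2$-dimensional absolute retract $X$ such that no $X\x I^k$
embeds in a product of $2+k$ curves, although it quasi-embeds in a product of
$2+k$ dendrites.
We deduce it from the fact that $\Z[\frac12]$ has no nonzero homomorphism to
a free abelian group.
\end{abstract}

\maketitle

\section{Introduction}

We work with metrizable spaces and write $I=[0,1]$.
A {\it compactum} is a compact such space, a {\it continuum} is a connected
compactum, and a {\it curve} is a one-dimensional continuum.
A {\it dendrite} is a locally connected continuum without simple closed curves
(possibly a point).
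Dendrites are the same as compact absolute retracts (ARs) of dimension at most one,
and their subcontinua are again dendrites
\cite[Chapter V]{Bo1}, \cite[Chapter X]{Nad}.
Polyhedra and trees are understood to be compact.

To accommodate an $n$-dimensional compactum, $n+1$ one-dimensional factors are
always enough, while $n$ factors may be too few.

\begin{theorem}[Nagata \cite{Na}, Bowers \cite{Bow}]
Each compactum of dimension $n$ can be embedded in a product of $n+1$ dendrites.
\end{theorem}

\begin{theorem}[Borsuk \cite{Bo2}]
For $n\ge2$, no product of $n$ curves contains a copy of $S^n$.
\end{theorem}

The first positive result relating $n$ factors to collapsibility that concerns us
here is two-dimensional.

\begin{theorem}[Koyama--Krasinkiewicz--Spie\.z {\cite[Theorem 2E.3]{KKS}}]
Two trees suffice to embed any collapsible $2$-polyhedron in their product.
\end{theorem}

Melikhov and Zaj\c ac \cite{MZ} extended this to all dimensions, and showed by
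an example that absolute retracts behave quite differently from polyhedra.
These are Theorems \ref{trees} and \ref{curves} below.
The statements are theirs; our purpose is to give simpler proofs of both, at full
strength and without using any lemma of \cite{MZ}.

\subsection{Polyhedra in products of trees}

\begin{theorem}[Melikhov--Zaj\c ac {\cite[Theorem 1.8]{MZ}}]\label{trees}
For every collapsible $n$-polyhedron $P$ there exist a product $T$ of $n$ trees
and a PL embedding $f\colon P\to T$ such that $T$ collapses onto $f(P)$.
\end{theorem}

As in \cite{KKS} and \cite{MZ}, we build $P$ by elementary expansions and keep
the image of every simplex a cubical subcomplex.
The whole difficulty is then to attach a new ball along a given cubical ball.
In \cite{MZ} this is done by a sequence of local modifications, each of which
fills in a link by means of the Fisk--Izmestiev--Witte lemma on colored
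triangulations of spheres.
We know of no other proof for $n\ge3$.
(Other cubulations of collapsible polyhedra are also built one expansion at a time,
see \cite{MT} and \cite{AF}, but they serve to construct metrics and do not address
the number of trees.)

Our observation is that one should forget that the attaching set is a ball.
For {\it any} subcomplex $A$ of positive codimension, the cylinder $A\x I$ can be
attached all at once (Lemma \ref{fin}).
In this generality one can induct on the number of trees, and the inductive step
comes down to the fact that a square is a collar on the union of three of its sides.
Links, joins and colorings do not appear.

For completeness we include the characterization that follows from
Theorem \ref{trees}; its deduction is essentially that of \cite{MZ}.

\begin{corollary}[{\cite[Corollary 1.9]{MZ}}]\label{char}
For an $n$-polyhedron $P$, $n\ge1$, these conditions are equivalent:

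(i) some product of $n$ trees contains a PL copy of $P$;

(ii) some $R\x G$, where $R$ is an $(n-1)$-polyhedron and $G$ is a tree, contains
a PL copy of $P$;

(iii) $P$ collapses onto a subpolyhedron of dimension less than $n$;

(iv) some collapsible $n$-polyhedron contains a PL copy of $P$.
\end{corollary}

\begin{proof}
Theorem \ref{trees} gives (iv)\imp(i), and (i)\imp(ii) is trivial.
If $P\searrow Q$ with $\dim Q<n$, then attaching the cone over $Q$ to $P$ produces
a collapsible $n$-polyhedron; so (iii)\imp(iv).

Assume (ii).
Triangulate $R$, and then $P$ so that each simplex lies linearly in a cell of
$R\x G$.
Collapse $n$-simplices from free facets for as long as possible, and suppose that
the remaining complex $K$ still has an $n$-simplex.
Its projection to $R$ has dimension $n-1$, so it contains a point $r$ outside
the projection of the $(n-2)$-skeleton of $K$.
An $(n-1)$-simplex of $K$ that meets $r\x G$ projects injectively, since otherwise
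it would have the same image as its boundary; so it meets $r\x G$ in one interior
point.
Hence an $n$-simplex that meets $r\x G$ does so in a segment joining two of its
facets.
These points and segments form a graph which has an edge and lies in the tree
$r\x G$, and so has a vertex of degree one.
The $(n-1)$-simplex through this vertex is a free facet, a contradiction.
\end{proof}

\begin{remark}
The supplement on contractible polyhedra \cite[Corollary 1.12]{MZ} also follows
as before.
Let an $n$-polyhedron $P$ collapse onto a contractible $(n-1)$-polyhedron $Q$;
if $n=3$, assume that $Q$ $3$-deforms to a point, as the Andrews--Curtis Conjecture
predicts.
A theorem of Kreher--Metzler and Wall \cite[Satz 1, Satz 1a]{KM} provides
an $(n-1)$-polyhedron $R$ that collapses onto $Q$ and has $R\x I$ collapsible.
Then $P\cup_{Q\x0}(R\x I)$ collapses both to a point and onto $P$.
By Theorem \ref{trees}, a product of $n$ trees collapses onto a PL copy of $P$.
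\end{remark}

\subsection{Absolute retracts in products of curves}

A compactum {\it quasi-embeds} in $Y$ if it has maps to $Y$ whose point-inverses
have uniformly small diameters, as small as one wishes.
It was asked in \cite{KKS2} whether a compactum that quasi-embeds in a power of
the Menger curve must embed in it.
The answer is negative in a strong sense.

\begin{theorem}[Melikhov--Zaj\c ac {\cite[Theorem 1.17]{MZ}}]\label{curves}
There is a compact AR $X$ of dimension $2$ with the following property.
For every $k\ge0$, the space $X\x I^k$ quasi-embeds in a product of $2+k$ dendrites,
and no product of $2+k$ curves contains a copy of it.
\end{theorem}

For $k=0$, Krasinkiewicz and Spie\.z \cite{KS} showed that the dunce hat is such
an example.
No polyhedron can serve for $k\ge1$, by Corollary \ref{char}.

We keep the space $X$ of \cite{MZ}, which is due to Skliarienko, together with its
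quasi-embeddings and the idea of looking for an obstruction at its one
non-polyhedral point.
What changes is the obstruction.
In \cite{MZ} it is a local Alexander--Spanier cohomology group one degree above
the dimension, which is controlled through derived limits, the Mittag-Leffler
condition and lemmas of Gray and Dydak.
We use singular local homology in the top degree.
It is $\Z[\frac12]$ for $X\x I^k$ and is free for a product of dendrites, and
a degree count shows that an embedding would induce a nonzero homomorphism.

\section{Fins}

We use the standard notion of collapse of polyhedra \cite[Chapter 3]{RS}.
A collapsible polyhedron has a triangulation that collapses simplicially to
a vertex \cite[Chapter 3]{Ze}.
Two elementary rules will be needed.
If $Y\searrow Y_0$, then
\begin{align}
Y\cup W&\searrow Y_0\cup W
 &&\text{for any polyhedron $W$ with $W\cap Y\subset Y_0$,}\label{exc}\\
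F\x Y&\searrow (F\x Y_0)\cup(F_0\x Y)
 &&\text{for any polyhedra $F_0\subset F$.}\label{prod}
\end{align}
The first is immediate from the definition.
For the second, multiply each elementary collapse by the simplices of $F$ not
in $F_0$, in order of decreasing dimension.

Trees come with triangulations, so a product $T=T_1\x\dots\x T_n$ of trees is
a cubical complex; for $n=0$ it is a point.
We do not distinguish a subcomplex from its underlying space.
An {\it enlargement} of $T$ is a product $\tilde T=\tilde T_1\x\dots\x\tilde T_n$
of trees in which each $\tilde T_i$ contains $T_i$ as a subcomplex.

A {\it fin} on a subcomplex $A\subset T$ is a PL embedding
$c\colon A\x I\to\tilde T$ in an enlargement of $T$ such that $c(a,0)=a$ for all
$a\in A$, the image $C$ of $c$ is a subcomplex, $C\cap T=A$, and
$\tilde T\searrow T\cup C$.

\begin{lemma}\label{fin}
In a product of $n$ trees, every subcomplex of dimension less than $n$ has a fin.
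\end{lemma}

\begin{proof}
We induct on $n$.
For $n=0$ the subcomplex is empty.
Let $n\ge1$ and $A\subset T=S\x G$, where $G$ is the last tree.
The letters $v$ and $e$ will range over the vertices and the closed edges of $G$.
Define subcomplexes of $S$ by
\[
A_v=\{s\mid (s,v)\in A\},\qquad A_e=\{s\mid s\x e\subset A\}.
\]
Then $A$ is the union of the sets $A_v\x v$ and $A_e\x e$, and $\dim A_e<n-1$.

\smallskip
{\it The enlargement.}
By the inductive hypothesis we can attach fins $c_e$ to the complexes $A_e$ one
after another, each time enlarging the product obtained at the previous step.
Let $\tilde S$ be the last enlargement and $C_e$ the image of $c_e$.
Then $C_e\cap S=A_e$, the sets $C_e\but S$ are pairwise disjoint, and by
\eqref{exc}
\[
\tilde S\searrow S^+:=S\cup\bigcup\nolimits_e C_e.
\]
Identify $G$ with $G\x0\subset G\x I$.
Let $\tilde G\subset G\x I$ be the tree obtained from $G$ by adding an edge
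$\tilde v=v\x I$ at every vertex, and put $\tilde T=\tilde S\x\tilde G$.

\smallskip
{\it The embedding.}
The square $e\x I$ meets $\tilde G$ in an arc $\tilde e$ made of three of its sides.
Choose a PL homeomorphism
\[
(\lambda_e,\rho_e)\colon e\x I\to I\x\tilde e
\]
that sends each $z\in\tilde e$ to $(0,z)$.
Regard $A\x I$ as a subset of $S\x(G\x I)$, and define $c\colon A\x I\to\tilde T$ by
\[
c(s,z)=\begin{cases}
(s,z)&\text{if } s\in A_v,\ z\in v\x I,\\
\big(c_e(s,\lambda_e(z)),\,\rho_e(z)\big)&\text{if } s\in A_e,\ z\in e\x I.
\end{cases}
\]
The pieces overlap only where $z\in\tilde G$, and there both formulas give $(s,z)$.
So $c$ is a well-defined PL map, and is the identity on $(A\x I)\cap(S\x\tilde G)$,
which contains $A\x0$.
The rest of $A\x I$ is the disjoint union of the sets $A_e\x((e\x I)\but\tilde e)$,
and $c$ maps these bijectively onto the sets $(C_e\but S)\x\tilde e$.
The latter are disjoint from each other and from $S\x\tilde G$.
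Therefore $c$ is an embedding and its image $C$ meets $T$ in $A$.
This image is a subcomplex, namely
\[
C=W\cup\bigcup\nolimits_e(C_e\x e),\quad\text{where}\quad
W=\bigcup\nolimits_v(B_v\x\tilde v),\quad
B_v=A_v\cup\bigcup\nolimits_{e\ni v}C_e.
\]

{\it The collapse.}
By \eqref{exc} and \eqref{prod},
\[
\tilde S\x\tilde G\ \searrow\ (\tilde S\x G)\cup W\ \searrow\ (S^+\x G)\cup W\
\searrow\ (S\x G)\cup\bigcup\nolimits_e(C_e\x e)\cup W=T\cup C.
\]
The first collapse comes from $\tilde v\searrow v$, for each $v$, with
$(F,F_0)=(\tilde S,B_v)$.
The second comes from $\tilde S\searrow S^+$; it leaves $W$ intact because
$B_v\subset S^+$.
The third comes from $G\searrow e$, for each $e$, with $(F,F_0)=(C_e,A_e)$.
It removes $(C_e\but S)\x(G\but e)$, which misses $W$ because $B_v$ meets
$C_e\but S$ only when $v\in e$.
\end{proof}

\begin{remark}
For the boundary $A$ of the square $T=I\x I$, the construction yields a $3\x3$ board
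$\tilde T$ with $T$ in the middle, and $C$ consists of the eight outer squares.
\end{remark}

\begin{proof}[Proof of Theorem \ref{trees}]
Triangulate $P$ so that it arises from a vertex by elementary simplicial expansions.
We show that every complex $L$ in this sequence has a PL embedding $f$ in
a product $T$ of $n$ trees such that the image of each simplex is a subcomplex
and $T\searrow f(L)$.
The initial vertex is sent to a corner of $I^n$.

Given $f\colon L\to T$, let the next expansion add a simplex $\sigma$ with
a free facet $\tau$.
The remaining facets of $\sigma$ form a ball $\beta=\sigma\cap L$, and there is
a PL homeomorphism $\sigma\cong\beta\x I$ that identifies $\beta$ with $\beta\x0$.
The subcomplex $A=f(\beta)$ has dimension less than $n$, so it has a fin
$c\colon A\x I\to\tilde T$, with image $C$.
Extend $f$ over $\sigma\cong\beta\x I$ by $c\circ(f\x\id)$.
The extension is an embedding since $C\cap T=A$.
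The ball $f(\sigma)=C$ is a subcomplex; hence so is its boundary $\partial C$,
and so is $f(\tau)=\Cl(\partial C\but A)$.
Finally, $\tilde T\searrow T\cup C\searrow f(L)\cup C$ by \eqref{exc}.
\end{proof}

\section{Local homology}

Homology is singular, with integer coefficients.
We write $Y\but y$ for $Y\but\{y\}$.
The following classical facts about compacta will be used.

\smallskip
(a) If $\dim Y\le n$, then every map from a closed subset of $Y$ to $S^n$ extends
over $Y$ \cite[Theorem VI 4]{HW}.
This applies to a product of $n$ dendrites \cite[Theorem III 4]{HW}.

(b) Every map $Z\to Y$ is a composition $Z\xrightarrow{m}D\xrightarrow{l}Y$,
where $D$ is a compactum, $m$ is onto with connected point-inverses, and
the point-inverses of $l$ are totally disconnected \cite[Theorem 13.3]{Nad}.
For such an $l$ one has $\dim D\le\dim Y$ \cite[Theorem VI 7]{HW}.

(c) A finite-dimensional compactum that is contractible and locally contractible
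is an AR \cite[\S V.10]{Bo1}.
\smallskip

The first lemma is known; the argument is a special case of the opening of
\cite[proof of Theorem 2B.1]{KKS}.

\begin{lemma}\label{factor}
A compact AR that embeds in a product of $n$ curves also embeds in a product of
$n$ dendrites.
\end{lemma}

\begin{proof}
Call the AR $Z$.
Factor each coordinate of the embedding as $l_im_i$, where $m_i\colon Z\to D_i$,
according to (b).
Then $(m_1,\dots,m_n)$ is an embedding, and each $D_i$ is a locally connected
continuum of dimension at most one.
If $D_i$ contained a simple closed curve $\Sigma$, then (a) would give a retraction
$r\colon D_i\to\Sigma$.
As $Z$ is contractible, $rm_i$ lifts to the universal cover $\R$ of $\Sigma$.
The lift is constant on the point-inverses of $m_i$, which are connected, so it
descends to a lift of $r$.
But $r|_\Sigma=\id$ has no lift.
\end{proof}

\begin{lemma}\label{free}
If $D$ is a finite product of dendrites and $p\in D$, then all the groups
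$H_i(D,\,D\but p)$ are free abelian.
\end{lemma}

\begin{proof}
First let $D$ be a dendrite.
The support of a singular cycle in $D\but p$ is a finite disjoint union of
subcontinua of $D$.
These are dendrites, hence contractible; so $H_i(D\but p)=0$ for $i>0$.
Since $D$ is contractible, $H_i(D,\,D\but p)$ vanishes for $i>1$, is a subgroup of
the free abelian group $H_0(D\but p)$ for $i=1$, and is $0$ or $\Z$ for $i=0$.

Complements of points are open, so the K\"unneth formula for pairs
\cite[Theorem 5.3.10]{Sp} applies to
\[
(D',\,D'\but p')\x(D'',\,D''\but p'')=\big(D'\x D'',\,(D'\x D'')\but(p',p'')\big).
\]
The general case follows by induction on the number of factors.
\end{proof}

\section{The Skliarienko compactum}

Let $\Theta$ be the quotient of $S^1\x[0,\infty)$ in which $(z,t)$ is identified
with $(z',t)$ whenever $z^{2^j}=(z')^{2^j}$, where $j$ is the integer part of $t$.
Denote by $\Sigma_j$ and $M_j$ the images of $S^1\x j$ and $S^1\x[j,j+1]$.
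Then $M_j$ is a M\"obius band with boundary $\Sigma_j$ and core $\Sigma_{j+1}$,
and $\Theta$ is the mapping telescope of the double coverings
$\Sigma_0\to\Sigma_1\to\cdots$.
In particular, $H_1(\Theta)\cong\Z[\frac12]$.

The {\it Skliarienko compactum} is the one-point compactification
$X=\Theta\cup\{\infty\}$ (see \cite[\S4]{MZ} for its origin).
The one-point compactification of $S^1\x[0,\infty)$ is a disk $\Delta$, and
the quotient map extends to a map $q\colon\Delta\to X$.

The sets $X_j=\{\infty\}\cup M_j\cup M_{j+1}\cup\cdots$ form a base of neighborhoods
of $\infty$.
The shifts $(z,t)\mapsto(z,t+s)$, $0\le s\le\infty$, descend to a contraction of $X$
to $\infty$ that carries each $X_j$ into itself.
Away from $\infty$, the space $X$ is locally a $2$-polyhedron.
So $X$ is $2$-dimensional, contractible and locally contractible, and by (c)
it is an AR.

\begin{proposition}[{\cite[\S4]{MZ}}]\label{quasi}
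$X\x I^k$ quasi-embeds in a product of $2+k$ dendrites.
\end{proposition}

\begin{proof}
The only nontrivial point-inverse of the quotient map $X\to X/X_{j+1}$ is $X_{j+1}$,
whose diameter tends to $0$.
The quotient is $M_0\cup\dots\cup M_{j-1}$ with a disk attached along $\Sigma_j$.
This polyhedron is collapsible: collapse the bands in turn onto their cores, and then
the disk.
By Theorem \ref{trees} it embeds in a product of two trees.
Take copies of all these trees, for all $j$, with diameters tending to $0$, and join
them at one point.
The result is a dendrite $D$ such that $X$ quasi-embeds in $D\x D$.
Hence $X\x I^k$ quasi-embeds in $D\x D\x I^k$.
\end{proof}

\begin{theorem}\label{nonemb}
No product of $2+k$ dendrites contains a copy of $X\x I^k$.
\end{theorem}

\begin{proof}
Put $n=2+k$, $Z=X\x I^k$ and $p=(\infty,o)$, where $o$ is the center of $I^k$.
By the K\"unneth formula and the contractibility of $X$,
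\[
H_n(Z,\,Z\but p)\cong H_2(X,\Theta)\cong H_1(\Theta)\cong\Z[\tfrac12].
\]
Consider the $n$-ball $B=\Delta\x I^k$, its fundamental class
$[B]\in H_n(B,\partial B)$, and the map
$g=q\x\id\colon(B,\partial B)\to(Z,\,Z\but p)$.

Suppose that $Z$ lies in a product $D$ of $n$ dendrites.
Every element of $\Z[\frac12]$ is divisible by all powers of $2$, so by
Lemma \ref{free} the homomorphism $H_n(Z,\,Z\but p)\to H_n(D,\,D\but p)$ is zero.
In particular it kills $g_*[B]$.
Singular chains have compact supports, so $p$ has an open neighborhood $U$ in $D$,
disjoint from $g(\partial B)$, such that
\begin{equation}\label{zero}
g_*[B]=0\quad\text{in } H_n(D,\,D\but U).
\end{equation}

Take $j$ so large that $M_j\x o\subset U$.
The set $N=q\big(S^1\x(j,j+1)\big)\x\Int I^k$ is open in $Z$ and is an orientable
$n$-manifold, and over $N$ the map $g$ is the $2^j$-fold covering
$(z,t,y)\mapsto(z^{2^j},t,y)$.
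Choose an open $n$-ball $E\subset N\cap U$.
It is open in the compactum $Z\cup(D\but U)$, so shrinking its complement to
a point $*$ defines a map $Z\cup(D\but U)\to S^n$.
By (a), this map extends to
\[
\phi\colon(D,\,D\but U)\to(S^n,*).
\]
A point of $S^n\but*$ has exactly $2^j$ preimages under
$\phi g\colon(B,\partial B)\to(S^n,*)$, and the local degrees at them are all $1$
or all $-1$.
Thus $\phi_*g_*[B]=\pm2^j[S^n]\ne0$, contrary to \eqref{zero}.
\end{proof}

Since $X\x I^k$ is an AR, Lemma \ref{factor} and Theorem \ref{nonemb} show that it
embeds in no product of $2+k$ curves.
Together with Proposition \ref{quasi}, this proves Theorem \ref{curves}.

\end{document}
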